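\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newtheoremstyle{titled}{\medskipamount}{\medskipamount}{\upshape}{}%
  {\bfseries}{.}{ }{\thmnumber{#2} \thmnote{#3}}
\theoremstyle{titled}
\newtheorem{pg}[thm]{}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vf}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\Hl}{\operatorname{H}}
\newcommand{\Kl}{\operatorname{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
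\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\GCdim}[1][C]{\mathop{\mathrm{G}_{#1}\text{\upshape-dim}}\nolimits}
\newcommand{\CMdim}{\mathop{\text{\upshape CM-dim}}\nolimits}

\begin{document}

\title[Cohen--Macaulay dimension over contracting
endomorphisms]{Cohen--Macaulay dimension over\\ contracting
  endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $\vf$ be a contracting endomorphism of a local ring $R$ with
  artinian closed fiber, for example a power of the Frobenius map. We
  prove that if $\vf$ has finite Cohen--Macaulay dimension, then $R$
  is Cohen--Macaulay. The assumption on the fiber cannot be dropped,
  and the semidualizing module that witnesses finiteness of the
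  dimension need not be dualizing.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A local ring is regular, complete intersection, Gorenstein, or
Cohen--Macaulay precisely when its residue field has finite projective
dimension, CI-dimension, G-dimension, or CM-dimension. Starting with a
theorem of Kunz \cite{Kunz}, it has been found that an endomorphism of
the ring can take the place of the residue field in the first three of
these criteria. This paper settles the fourth case.

Local rings are commutative and noetherian, and $R$ is always a local
ring with maximal ideal $\fm$. A local endomorphism
$\vf\colon R \to R$ is \emph{contracting} if
$\vf^i(\fm) \subseteq \fm^2$ holds for some $i\ge 1$. The Frobenius
map in prime characteristic is the basic example, and semigroup rings
provide examples in every characteristic. If one contracting
endomorphism has finite flat dimension, CI-dimension, or G-dimension,
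then $R$ is regular, complete intersection, or Gorenstein,
respectively; see Avramov, Iyengar, and Miller \cite{AIM}, Avramov,
Hochster, Iyengar, and Yao \cite{AHIY}, and Iyengar and
Sather-Wagstaff \cite{ISW}. For the Cohen--Macaulay dimension,
introduced by Gerko \cite{Gerko} and recalled in \ref{CMdim}, we prove

\begin{thm*}
  Let $\vf\colon R \to R$ be a contracting endomorphism such that the
  closed fiber $R/\vf(\fm)R$ is artinian. If $\vf$ has finite
  Cohen--Macaulay dimension, then $R$ is Cohen--Macaulay.
\end{thm*}

\noindent
This is the case $N=R$ of Theorem~\ref{main}. It applies to every
module-finite contracting endomorphism and to every power of the
Frobenius map. In contrast to the other three criteria, it fails
without the assumption on the fiber: Theorem~\ref{examples} gives a
ring of dimension $1$ and depth $0$ with a contracting endomorphism of
finite Cohen--Macaulay dimension.

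Earlier results require high powers of the endomorphism. Takahashi and
Yoshino \cite{TY} proved the criterion for large powers of the
Frobenius map of a ring with perfect residue field. For $F$-finite
rings of characteristic $p$, it follows from the generation theorem of
Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz \cite{BILMP} that
the $e$th power suffices once $p^e$ exceeds the codepth of $R$. For a
general contracting endomorphism, Nasseh and Sather-Wagstaff
\cite{NSW} showed that a semidualizing complex $C$ is dualizing if
infinitely many powers of $\vf$ have finite
$\mathrm{G}_C$-dimension. Their work leaves open whether a single
power is enough. Theorem~\ref{examples} shows that it is not, even for
artinian rings, so the theorem above cannot be proved by showing that
$C$ is dualizing. We use valuations to extract from the first nonzero
local cohomology module of $C$ an invariant that does not depend on
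$C$. The equation it satisfies can be iterated, although finiteness of
$\mathrm{G}_C$-dimension cannot.


\section{Preliminaries}

\noindent
Complexes are graded homologically, and $\simeq$ marks isomorphisms in
derived categories. For a complex $X$ we write $\inf X$ and $\sup X$
for the infimum and supremum of the set of $i$ with $\Hl_i(X)\ne 0$.

\begin{pg}[Semidualizing modules]
  \label{sdm}
  A finitely generated $R$-module $C$ is \emph{semidualizing} if the
  homothety morphism $R \to \RHom_R(C,C)$ is an isomorphism. In that
  case one has $\Supp C = \Spec R$, and every $R$-regular sequence is
  $C$-regular. A complex $X$ with bounded and degreewise finitely
  generated homology has \emph{finite $\mathrm{G}_C$-dimension} if
  $\RHom_R(X,C)$ has bounded homology and the biduality morphism
  \begin{equation*}
    \delta_X\colon X \lra \RHom_R(\RHom_R(X,C),C)
  \end{equation*}
  is an isomorphism. For $C=R$ one speaks of G-dimension. The
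  complexes of finite $\mathrm{G}_C$-dimension form a thick
  subcategory of the derived category, and it contains $R$. The next
  facts can be found in Christensen \cite[Secs.~3, 5, 6]{LWC}.
  \begin{enumerate}
  \item[(a)] Semidualizing modules and finiteness of
    $\mathrm{G}_C$-dimension are preserved by localization and by flat
    local base change.
  \item[(b)] If $M\ne 0$ is a module of finite
    $\mathrm{G}_C$-dimension, then $\Ext^i_R(M,C)=0$ holds for
    $i > \depth R - \depth_R M$.
  \item[(c)] If $R \to S$ is a module-finite local homomorphism with
    $\GCdim_R S$ finite, and $\Ext^i_R(S,C)=0$ holds for $i\ne e$,
    then $\Ext^e_R(S,C)$ is a semidualizing $S$-module.
  \end{enumerate}
\end{pg}

\begin{pg}[Factorizations]
  \label{fact}
  Let $\vf\colon R \to S$ be a local homomorphism of complete local
  rings. By a \emph{factorization} of $\vf$ we mean a decomposition
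  $R \to R' \to S$ into local homomorphisms, where $R'$ is complete
  and flat over $R$, the closed fiber $R'/\fm R'$ is regular, and $S$
  is module-finite over $R'$. By Avramov, Foxby, and Herzog
  \cite[Thm.~(1.1)]{AFH} there is always one with $R'\to S$
  surjective; it is called a \emph{Cohen factorization}. Given a
  factorization, set $e = \dim R'/\fm R'$.
  \begin{enumerate}
  \item[(a)] One has $\depth R' = \depth R + e$, and if $D$ is a
    dualizing complex for $R$, then $R'\otimes_R D$ is dualizing for
    $R'$; see Avramov and Foxby \cite[(2.11)]{AF}.
  \item[(b)] If $\vf$ is flat, then $\pd_{R'}S$ is finite. Indeed, a
    minimal free resolution of $S$ over $R'$ reduces to a minimal free
    resolution of $S/\fm S$ over $R'/\fm R'$.
  \item[(c)] If $S/\fm S$ is artinian, then the kernel $J$ of
    $R'\to S$ contains an $R'$-regular sequence of length $e$. Indeed,
    $J + \fm R'$ defines the support of $S/\fm S$, so $J$ contains a
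    system of parameters for $R'/\fm R'$. It is regular on that ring
    and hence on $R'$; see Matsumura \cite[Cor.\ to Thm.~22.5]{Mat}.
  \end{enumerate}
\end{pg}

\begin{pg}[Cohen--Macaulay dimension]
  \label{CMdim}
  A finitely generated $R$-module $M$ has finite Cohen--Macaulay
  dimension, $\CMdim_R M<\infty$, if there is a flat local
  homomorphism $R\to Q$ and a semidualizing $Q$-module $C$ such that
  $\GCdim_Q(Q\otimes_R M)$ is finite; see \cite[Sec.~3]{Gerko}.

  The notion extends to homomorphisms in the usual way. Let
  $\vf\colon R\to S$ be a local homomorphism and $N$ a finitely
  generated $S$-module. We say that $N$ has \emph{finite
    Cohen--Macaulay dimension over $\vf$} if the completion of $\vf$
  has a factorization $\Rhat \to R' \to \Shat$ with
  $\CMdim_{R'}\widehat{N}$ finite. For $N=S$ we say that $\vf$ has
  finite Cohen--Macaulay dimension. If $\vf$ is module-finite and
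  $\CMdim_R N$ is finite, then the condition holds with $R' = \Rhat$,
  as one sees by completing $Q$.
\end{pg}

\begin{pg}[The first deficiency module]
  \label{def}
  Let $R$ be complete and $D$ a dualizing complex for $R$; it is
  unique up to shift. For a finitely generated module $M\ne 0$ set
  \begin{equation*}
    \Kl(M) \:=\: \Hl_i(\RHom_R(M,D)) \qquad\text{where}\qquad
    i \:=\: \inf \RHom_R(M,D)\:.
  \end{equation*}
  This is a nonzero finitely generated module; it is Matlis dual to
  the first nonzero local cohomology module of $M$. If $D$ is
  normalized, then one has $\inf D = \depth R$ and
  $\dim \Hl_i(D) \le i$ for all $i$. Thus
  $\dim \Kl(R) \le \depth R$ holds.

  As $D$ has finite injective dimension, Hom evaluation yields
  \begin{equation}
    \label{eq:ev}
    \tag{$*$}
    L \Lotimes_R \RHom_R(M,D) \:\simeq\: \RHom_R(\RHom_R(L,M),D)
  \end{equation}
  for every finitely generated module $L$. If $L$ is an $R$-algebra,
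  then this is an isomorphism in the derived category over $L$.
\end{pg}

Valuation rings are not assumed to be noetherian. Given a local
homomorphism $v\colon R \to V$ to a valuation ring and a finitely
generated $R$-module $M$, we consider the ideal
\begin{equation*}
  [M]_v \:=\: \ann_V(V\otimes_R M)
\end{equation*}
in $V$. We write $[M]_V$ when the map is understood.

\begin{lem}
  \label{lem:support}
  Let $R \to V$ be a local homomorphism to a valuation ring, and let
  $M$ and $W$ be finitely generated $R$-modules. If one has
  $\Supp W = \Spec R$, then $[M\otimes_R W]_V = [M]_V$ holds.
\end{lem}

\begin{proof}
  The inclusion $\supseteq$ is clear. Modulo its torsion submodule,
  $V\otimes_R W$ is finitely generated and torsion-free, hence
  free. Its rank is positive, as the kernel of $R\to V$ belongs to
  $\Supp W$. Thus $V$ is a direct summand of $V\otimes_R W$, and
  $V\otimes_R M$ is a direct summand of $V\otimes_R(M\otimes_R W)$.
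\end{proof}

\begin{lem}
  \label{lem:extend}
  Let $S \to T$ be a flat local homomorphism and $S \to V$ a local
  homomorphism to a valuation ring. There is a valuation ring $V'$
  with local homomorphisms $T \to V'$ and $V\to V'$ that agree on $S$,
  such that $V'$ is faithfully flat over $V$.
\end{lem}

\begin{proof}
  The tensor product over $S$ of the residue fields of $T$ and $V$ is
  nonzero, so $T\otimes_S V$ has a prime ideal $\fq$ that lies over
  both maximal ideals. As $T\otimes_S V$ is flat over $V$, there is a
  prime $\fp\subseteq\fq$ that lies over the zero ideal of $V$. Let
  $V'$ be a valuation ring that dominates
  $((T\otimes_S V)/\fp)_\fq$. The map $V\to V'$ is local and
  injective, hence faithfully flat.
\end{proof}


\section{The main result}

\noindent
We first show that the ideals $[\Kl(R)]_V$ are preserved by
homomorphisms of two special kinds, and then we reduce the general
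case to those.

\begin{lem}
  \label{lem:indep}
  Let $R$ be complete and $C$ a semidualizing $R$-module. For every
  local homomorphism $R\to V$ to a valuation ring one has
  $[\Kl(C)]_V = [\Kl(R)]_V$.
\end{lem}

\begin{proof}
  With $L=M=C$ the isomorphism \eqref{eq:ev} reads
  $C\Lotimes_R \RHom_R(C,D)\simeq D$. The module $C\otimes_R\Kl(C)$ is
  nonzero by Nakayama's lemma, so it is the lowest nonzero homology
  module of the left-hand complex. Thus one has
  $C\otimes_R \Kl(C) \cong \Kl(R)$, and Lemma~\ref{lem:support}
  applies.
\end{proof}

\begin{lem}
  \label{lem:finite}
  Let $Q\to T$ be a module-finite local homomorphism of complete local
  rings and $C$ a semidualizing $Q$-module with $\GCdim_Q T$
  finite. Assume that the kernel of $Q\to T$ contains a $Q$-regular
  sequence of length $e=\depth Q - \depth T$. For every local
  homomorphism $T\to V$ to a valuation ring one has
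  \begin{equation*}
    [\Kl(T)]_V \:=\: [\Kl(Q)]_V\:.
  \end{equation*}
\end{lem}

\begin{proof}
  The regular sequence is $C$-regular, so $\Ext^i_Q(T,C)$ vanishes for
  $i<e$, and by \ref{sdm}(b) it vanishes for $i>e$. By \ref{sdm}(c)
  the $T$-module $C' = \Ext^e_Q(T,C)$ is semidualizing. Let $D$ be a
  dualizing complex for $Q$; the complex $D' = \RHom_Q(T,D)$ is then
  dualizing for $T$. From \eqref{eq:ev} and adjointness one gets
  \begin{equation*}
    T\Lotimes_Q\RHom_Q(C,D) \:\simeq\: \RHom_Q(\Sigma^{-e}C',D)
    \:\simeq\: \Sigma^{e}\RHom_T(C',D')\:.
  \end{equation*}
  Comparison of the lowest nonzero homology modules yields an
  isomorphism of $T$-modules $T\otimes_Q\Kl(C)\cong\Kl(C')$. It
  accounts for the middle equality in
  \begin{equation*}
    [\Kl(T)]_V \:=\: [\Kl(C')]_V \:=\: [\Kl(C)]_V \:=\: [\Kl(Q)]_V\:,
  \end{equation*}
  and the outer equalities hold by Lemma~\ref{lem:indep}.
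\end{proof}

\begin{lem}
  \label{lem:flat}
  Let $R\to S$ be a flat local homomorphism of complete local rings
  whose closed fiber is regular or artinian. For every local
  homomorphism $S\to V$ to a valuation ring one has
  $[\Kl(S)]_V = [\Kl(R)]_V$.
\end{lem}

\begin{proof}
  If the fiber is regular, then \ref{fact}(a) yields
  $\Kl(S)\cong S\otimes_R\Kl(R)$, and the equality follows. Assume now
  that the fiber is artinian, so that $\depth S = \depth R$ holds, and
  choose a factorization $R\to R'\to S$. By \ref{fact}(a)--(c) the map
  $R'\to S$ and the semidualizing module $R'$ satisfy the hypotheses
  of Lemma~\ref{lem:finite}. That lemma and the first case give
  $[\Kl(S)]_V = [\Kl(R')]_V = [\Kl(R)]_V$.
\end{proof}

The next lemma allows us to pass from a module to the ring. Results of
this kind are known, see \cite[Sec.~5]{ISW}; the descent from the
Koszul complex is carried out as in Christensen and Wu
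\cite[Lem.~2.2]{CW}.

\begin{lem}
  \label{lem:koszul}
  Let $Q\to T$ be a module-finite local homomorphism, $C$ a
  semidualizing $Q$-module, and $N\ne0$ a finitely generated
  $T$-module. If $\pd_T N$ and $\GCdim_Q N$ are finite, then
  $\GCdim_Q T$ is finite.
\end{lem}

\begin{proof}
  Let $K$ be the Koszul complex on a set of generators for the maximal
  ideal of $Q$. The $T$-complex $K\otimes_Q T$ is perfect and
  supported at the maximal ideal, so by a theorem of Hopkins and
  Neeman \cite[Lem.~1.2]{Nee} it belongs to the thick subcategory
  generated by $N$. Hence it has finite $\mathrm{G}_C$-dimension over
  $Q$.

  If $Y$ is a $Q$-complex with degreewise finitely generated homology,
  then $\Hl_i(Y)\ne0$ implies $\Hl_i(K\otimes_Q Y)\ne 0$. This follows
  by induction from Nakayama's lemma, as $\Hl_i(Y)/x\Hl_i(Y)$ embeds
  into $\Hl_i(K(x)\otimes_Q Y)$. Now, $\RHom_Q(K\otimes_Q T,C)$ is a
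  shift of $K\otimes_Q\RHom_Q(T,C)$, so $\RHom_Q(T,C)$ has bounded
  homology. The complex $\Cone\delta_T$ therefore has degreewise
  finitely generated homology, and
  \begin{equation*}
    K\otimes_Q\Cone\delta_T \:\simeq\: \Cone\delta_{K\otimes_Q T}
  \end{equation*}
  is acyclic. It follows that $\delta_T$ is an isomorphism.
\end{proof}

\begin{prp}
  \label{prp:invariance}
  Let $\vf\colon R\to S$ be a local homomorphism of complete local
  rings with $S/\fm S$ artinian and $\depth R = \depth S$. Assume that
  some finitely generated $S$-module $N\ne0$ of finite projective
  dimension has finite Cohen--Macaulay dimension over $\vf$. For every
  local homomorphism $v\colon S\to V$ to a valuation ring one has
  \begin{equation*}
    [\Kl(S)]_v \:=\: [\Kl(R)]_{v\vf}\:.
  \end{equation*}
\end{prp}

\begin{proof}
  Choose a factorization $R\to R'\to S$, a flat local homomorphism
  $R'\to Q$, and a semidualizing $Q$-module $C$ with
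  $\GCdim_Q(Q\otimes_{R'}N)$ finite. Let $\fm'$ be the maximal ideal
  of $R'$. By \ref{sdm}(a) we may localize $Q$ at a prime ideal
  minimal over $\fm'Q$ and complete it. Thus we assume that $Q$ is
  complete and $Q/\fm'Q$ is artinian.

  The ring $Q\otimes_{R'}S$ is module-finite over $Q$, so it is a
  product of complete local rings; let $T$ be one of the factors. The
  maximal ideal of $T$ contracts to a prime ideal in $S$ that contains
  $\fm'S$, that is, to the maximal ideal. Hence there is a commutative
  diagram of local homomorphisms
  \begin{equation*}
    \xymatrix@=1.5pc{
      & Q \ar[r] & T\\
      R \ar[r] & R' \ar[u] \ar[r] & S \ar[u]
    }
  \end{equation*}
  The vertical maps are flat, and they have artinian closed fibers, as
  $T/\fm'T$ is module-finite over $Q/\fm'Q$.

  The $T$-module $T\otimes_S N$ is nonzero and of finite projective
  dimension. As a $Q$-module it is a direct summand of
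  $Q\otimes_{R'}N$, so $\GCdim_Q T$ is finite by
  Lemma~\ref{lem:koszul}. With $e=\dim R'/\fm R'$ one has
  \begin{equation*}
    \depth Q - \depth T \:=\: \depth R' - \depth S \:=\: e\:.
  \end{equation*}
  By \ref{fact}(c) the kernel of $R'\to S$ contains an $R'$-regular
  sequence of length $e$. Its image in $Q$ is $Q$-regular by flatness,
  and it maps to zero in $T$. Thus Lemma~\ref{lem:finite} applies to
  $Q\to T$.

  Choose $T\to V'$ as in Lemma~\ref{lem:extend}. In the next
  computation the second equality holds by Lemma~\ref{lem:finite} and
  the others by Lemma~\ref{lem:flat}.
  \begin{equation*}
    [\Kl(S)]_{V'} \:=\: [\Kl(T)]_{V'} \:=\: [\Kl(Q)]_{V'}
    \:=\: [\Kl(R')]_{V'} \:=\: [\Kl(R)]_{V'}\:.
  \end{equation*}
  Annihilators of finitely generated modules commute with flat base
  change, so the ideals $[\Kl(S)]_v$ and $[\Kl(R)]_{v\vf}$ have the
  same extension to $V'$. They are equal by faithful flatness.
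\end{proof}

\begin{thm}
  \label{main}
  Let $\vf\colon R\to R$ be a contracting endomorphism with
  $R/\vf(\fm)R$ artinian. The following conditions are equivalent.
  \begin{enumerate}
  \item[(i)] $R$ is Cohen--Macaulay.
  \item[(ii)] $\vf$ has finite Cohen--Macaulay dimension.
  \item[(iii)] Some finitely generated $R$-module $N\ne0$ of finite
    projective dimension has finite Cohen--Macaulay dimension over
    $\vf$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The hypotheses pass to the completion, and the three conditions are
  unaffected by it, so we assume that $R$ is complete. If $R$ is
  Cohen--Macaulay, then so is the ring $R'$ in any factorization of
  $\vf$. It has a dualizing module $C$, and every finitely generated
  $R'$-module has finite $\mathrm{G}_C$-dimension. Thus (i) implies
  (ii), which clearly implies (iii).

  Assume that (iii) holds and that $R$ is not Cohen--Macaulay. Choose
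  a prime ideal $\fp$ with $\dim R/\fp = \dim R > \depth R$. By
  \ref{def} it is not in the support of $\Kl(R)$. As $R/\fp$ is not a
  field, it is dominated by a discrete valuation ring $V$; let
  $v\colon R\to V$ be the resulting local homomorphism and $\pi$ a
  uniformizer. The finitely generated $V$-module $V\otimes_R\Kl(R)$ is
  torsion, so the ideal $[\Kl(R)]_v$ is nonzero.

  Proposition~\ref{prp:invariance}, applied to $\vf$ and to each of the
  maps $v, v\vf, v\vf^2,\ldots$, yields
  \begin{equation*}
    [\Kl(R)]_v \:=\: [\Kl(R)]_{v\vf^n}\qquad\text{for all } n\ge 0\:.
  \end{equation*}
  There is a surjection $\Kl(R)\to R/\fm$, and base change along
  $v\vf^n$ shows that the right-hand ideal is contained in
  $v(\vf^n(\fm))V$. Choose $i$ with $\vf^i(\fm)\subseteq\fm^2$. For
  every $j\ge 1$ one has $\vf^{ij}(\fm)\subseteq\fm^{2^j}$, whence
  \begin{equation*}
    [\Kl(R)]_v \:\subseteq\: \bigcap_{j\ge1}\pi^{2^j}V \:=\: 0\:.
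  \end{equation*}
  This is a contradiction.
\end{proof}

We record the two principal cases. Here ${}^{\vf}\!R$ denotes $R$
viewed as a module over itself via $\vf$.

\begin{cor}
  Under either of the next conditions, $R$ is Cohen--Macaulay.
  \begin{enumerate}
  \item[(a)] $\CMdim_R {}^{\vf}\!R$ is finite for some module-finite
    contracting endomorphism~$\vf$.
  \item[(b)] $R$ has prime characteristic $p$, and for some $e\ge1$
    the map $r\mapsto r^{p^e}$ has finite Cohen--Macaulay dimension.
  \end{enumerate}
\end{cor}

\begin{proof}
  In both cases the endomorphism is contracting and has artinian
  closed fiber. In view of \ref{CMdim}, Theorem~\ref{main} applies.
\end{proof}


\section{Examples}

\noindent
In this section $k$ is a field. We first need a ring that is not
Cohen--Macaulay but has an artinian quotient of finite G-dimension. It
comes from a module of finite projective dimension that violates the
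dimension inequality conjectured by Peskine and Szpiro; such modules
were first found by Ma \cite{Ma}. We need a cyclic one, so we give a
complete construction. Its first two steps follow the method of Roberts
and Srinivas \cite{RS}, and the third adapts a device of Smoke
\cite{Smoke}.

\begin{lem}
  \label{lem:A}
  There is a complete local $k$-algebra $A$ of dimension $1$ and depth
  $0$, with residue field $k$, that has a nonzero artinian quotient
  ring of finite G-dimension.
\end{lem}

\begin{proof}
  Consider the $4$-dimensional complete intersection
  \begin{equation*}
    O \:=\: k[\![a,b,c,d,x,y]\!]/(ax+by,\;cx+dy)\:.
  \end{equation*}
  In this proof $\fm$ is its maximal ideal and $U$ its punctured
  spectrum. Set
  \begin{equation*}
    M \:=\: O/(a,b,c,d) \:\cong\: k[\![x,y]\!] \qquad\text{and}\qquad
    L \:=\: M/yM \:=\: O/\fp \:\cong\: k[\![x]\!]\:.
  \end{equation*}
  Call a perfect $O$-complex $P$ \emph{admissible} if
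  $P_\fq\simeq L_\fq$ holds for all $\fq\in U$. For such a complex
  $\Hl_i(P)$ has finite length for $i\ne0$. The cone of a morphism
  between $P$ and a perfect complex with homology of finite length is,
  up to a shift, again admissible.

  \emph{Step 1. There is an admissible complex.} At every point of
  $U\cap\Supp M$ one of the elements $x$ and $y$ is a unit, so $O$ is
  regular there. Thus $M$ and $L$ restrict to perfect complexes on
  $U$, and the exact sequence $0\to M\xrightarrow{y}M\to L\to0$ shows
  that the class of $L$ in $K_0(U)$ is zero. By Thomason and Trobaugh
  \cite[5.2.2(a)]{TT}, a perfect complex on $U$ is the restriction of
  a perfect $O$-complex if its class is in the image of
  $K_0(O)\to K_0(U)$.

  \emph{Step 2. There is an admissible module.} Let $P$ be admissible.
  Fix a system of parameters $z_1,\ldots,z_4$ for $O$ and set
  $\Lambda_q = O/(z_1^q,\ldots,z_4^q)$. These modules have finite
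  length and finite projective dimension.

  Suppose that $i=\inf P$ is negative. The support of $P$ meets the
  zero set of $x$ only in $\fm$, so there is an exact triangle
  $\mathbf{R}\Gamma_\fm P\to P\to P_x\to$. As $\Hl_i(P_x)$ is zero,
  the map
  \begin{equation*}
    \varinjlim\nolimits_q \Hl_i(\RHom_O(\Lambda_q,P)) \:\cong\:
    \Hl_i(\mathbf{R}\Gamma_\fm P) \lra \Hl_i(P)
  \end{equation*}
  is surjective. Hence there is a morphism $\Sigma^i\Lambda_q^r\to P$
  that is surjective on $\Hl_i$. Its cone is admissible and has larger
  infimum. By repeating this we achieve $\inf P=0$.

  Suppose next that $s=\sup P$ is positive. As $O$ is Gorenstein,
  $I=\varinjlim_q\Lambda_q$ is the injective hull of $k$. An embedding
  $\Hl_s(P)\to I^r$ is induced by a morphism $P\to\Sigma^sI^r$, and as
  $P$ is perfect, that morphism factors through some
  $\Sigma^s\Lambda_q^r$. In the exact triangle
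  $P'\to P\to\Sigma^s\Lambda_q^r\to$ the complex $P'$ is admissible
  with $\inf P'=0$ and $\sup P'<s$. By repeating this we arrive at an
  admissible module $N$.

  \emph{Step 3. There is an admissible cyclic module.} The module
  $N/\Gamma_\fm N$ embeds into $N_\fp\cong k(\!(x)\!)$, so it is
  cyclic. Thus $N$ has generators $n_1,\ldots,n_r$ with
  $n_2,\ldots,n_r$ in $\Gamma_\fm N$. Assume that $r\ge2$. As
  $\ann_O N$ has height $3$, there is a system of parameters
  $w_1,\ldots,w_4$ with $w_2,w_3,w_4$ in $\ann_O N$. After replacing
  $w_1$ by a power we have $w_1n_2=0$. The assignments
  \begin{equation*}
    w_1\mapsto n_1\,,\qquad w_2\mapsto n_2\,,\qquad
    w_3\mapsto 0\,,\qquad w_4\mapsto 0
  \end{equation*}
  respect the Koszul relations, so they define a homomorphism from the
  ideal $(\boldsymbol{w})$ to $N$. Its pushout along the inclusion
  $(\boldsymbol{w})\subset O$ fits in an exact sequence
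  \begin{equation*}
    0\lra N\lra N'\lra O/(\boldsymbol{w})\lra 0\:,
  \end{equation*}
  so $N'$ is admissible. The image $g\in N'$ of $1\in O$ satisfies
  $w_1g=n_1$ and $w_2g=n_2$, whence $N'$ is generated by
  $g,n_3,\ldots,n_r$. Induction on $r$ completes this step.

  Let $A$ be a quotient ring of $O$ that is admissible as an
  $O$-module; it has dimension $1$. The module
  $G=O/(x,y)\cong k[\![a,b,c,d]\!]$ is maximal Cohen--Macaulay over
  the Gorenstein ring $O$, so it is a cokernel in a totally acyclic
  complex $F$ of finitely generated free modules. Induction on the
  projective dimension shows that $A\otimes_OF$ and $\Hom_O(F,A)$ are
  acyclic. Therefore, $A\otimes_OG = A/(x,y)A$ is a totally reflexive
  $A$-module. It is nonzero of finite length, and it embeds into a
  free module, so $\depth A$ is $0$.
\end{proof}

Part (a) of the final theorem shows that the assumption on the closed
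fiber in Theorem~\ref{main} is needed. Part (b) shows that, in the
theorem of Nasseh and Sather-Wagstaff quoted in the introduction, no
fixed number of powers suffices.

\begin{thm}
  \label{examples}
  Let $k$ be a field and $n\ge1$ and $s\ge2$ be integers.
  \begin{enumerate}
  \item[(a)] There is a complete local $k$-algebra $R$ of dimension $1$
    and depth $0$ with an endomorphism $\vf$, such that
    $\vf(\fm)\subseteq\fm^s$ holds and each of $\vf,\ldots,\vf^n$ has
    finite Cohen--Macaulay dimension.
  \item[(b)] There is a finite dimensional local $k$-algebra $R$ with
    an endomorphism $\vf$ and a semidualizing module $C$ that is not
    dualizing, such that $\vf(\fm)\subseteq\fm^s$ holds and
    $\GCdim_R{}^{\vf^i}\!R$ is finite for $1\le i\le n$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $A$ be a complete local $k$-algebra with residue field $k$ and
  $E_0\ne0$ an artinian quotient ring of finite G-dimension over
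  $A$. For part (a) we take the rings from Lemma~\ref{lem:A}, and for
  part (b) we take $A=E_0=k[x,y]/(x,y)^2$. Given $E_{j-1}$, with
  maximal ideal generated by $u_1,\ldots,u_r$, set
  \begin{equation*}
    E_j \:=\: E_{j-1}[t_1,\ldots,t_r]/(t_1^s-u_1,\ldots,t_r^s-u_r)\:.
  \end{equation*}
  This is an artinian local ring with residue field $k$, and it is
  free over $E_{j-1}$. Write $\alpha$ for each of the maps in the
  chain $A\to E_1\to\cdots\to E_n$ and $\varepsilon$ for the residue
  map $E_n \to k$. With tensor products over $k$, set
  $R = A\otimes E_1\otimes\cdots\otimes E_n$ and
  \begin{equation*}
    \vf(a\otimes b_1\otimes\cdots\otimes b_n) \:=\:
    \varepsilon(b_n)\,\bigl(1\otimes\alpha(a)\otimes\alpha(b_1)
    \otimes\cdots\otimes\alpha(b_{n-1})\bigr)\:.
  \end{equation*}
  The ring $R$ is complete local and free of finite rank over $A$, so
  it has the same dimension and depth as $A$. Each map $\alpha$ sends
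  the maximal ideal into the $s$th power of the maximal ideal, so one
  has $\vf(\fm)\subseteq\fm^s$.

  By \ref{sdm}(c) the $R$-module $C=\Hom_A(R,A)$ is
  semidualizing. Adjointness identifies $\RHom_R(-,C)$ with
  $\RHom_A(-,A)$, compatibly with biduality. Hence a finitely generated
  $R$-module has finite $\mathrm{G}_C$-dimension if it has finite
  G-dimension over $A$.

  Fix $i$ with $1\le i\le n$. The map $\vf^i$ is the composite
  \begin{equation*}
    R \lra R_i := E_0\otimes\cdots\otimes E_{n-i}
    \lra E_i\otimes\cdots\otimes E_n \lra R\:.
  \end{equation*}
  The first map is the surjection induced by $A\to E_0$ and the residue
  maps of the last $i$ factors. The second is the tensor product of
  the free extensions $E_j\to E_{j+i}$, and the third is the
  inclusion. In particular, $R_i\to R$ is flat. As an $A$-module,
  $R_i$ is a direct sum of copies of $E_0$, so $\GCdim_R R_i$ is
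  finite.

  (a): Let $R'=R[\![\boldsymbol{z}]\!]$ be a power series ring, and
  extend $\vf^i$ to $R'\to R$ by sending the variables to generators
  of $\fm$. This map is surjective, so $R\to R'\to R$ is a Cohen
  factorization of $\vf^i$. The surjection factors through
  $R_i[\![\boldsymbol{z}]\!] = R'\otimes_RR_i$, and by \ref{fact}(b)
  the module $R$ has a finite free resolution over that ring. By
  \ref{sdm}(a) the $R'$-module $C'=R'\otimes_RC$ is semidualizing, and
  $\GCdim[C']_{R'}(R'\otimes_RR_i)$ is finite. It follows that
  $\GCdim[C']_{R'}R$ is finite, so $\vf^i$ has finite Cohen--Macaulay
  dimension.

  (b): Here $R$ is finite dimensional, so ${}^{\vf^i}\!R$ is a free
  $R_i$-module of finite rank, and $\GCdim_R{}^{\vf^i}\!R$ is
  finite. If $C$ had finite injective dimension over $R$, then by
  flatness it would have finite injective dimension over $A$. That is
  impossible, as $C$ is a nonzero free $A$-module and $A$ is not
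  Gorenstein.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AF} L.~L. Avramov and H.-B. Foxby, \emph{Ring homomorphisms
    and finite Gorenstein dimension}, Proc. London Math. Soc. (3)
  \textbf{75} (1997), 241--270.

\bibitem{AFH} L.~L. Avramov, H.-B. Foxby, and B. Herzog,
  \emph{Structure of local homomorphisms}, J. Algebra \textbf{164}
  (1994), 124--145.

\bibitem{AHIY} L.~L. Avramov, M. Hochster, S.~B. Iyengar, and Y. Yao,
  \emph{Homological invariants of modules over contracting
    endomorphisms}, Math. Ann. \textbf{353} (2012), 275--291.

\bibitem{AIM} L.~L. Avramov, S. Iyengar, and C. Miller, \emph{Homology
    over local homomorphisms}, Amer. J. Math. \textbf{128} (2006),
  23--90.

\bibitem{BILMP} M.~R. Ballard, S.~B. Iyengar, P. Lank,
  A. Mukhopadhyay, and J. Pollitz, \emph{High Frobenius pushforwards
    generate the bounded derived category}, arXiv:2303.18085.

\bibitem{LWC} L.~W. Christensen, \emph{Semi-dualizing complexes and
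    their Auslander categories}, Trans. Amer. Math. Soc. \textbf{353}
  (2001), 1839--1883.

\bibitem{CW} L.~W. Christensen and D. Wu, \emph{A Bass equality for
    Gorenstein injective dimension of modules finite over
    homomorphisms}, Arch. Math. (Basel) \textbf{113} (2019), 459--467.

\bibitem{Gerko} A.~A. Gerko, \emph{On homological dimensions},
  Sb. Math. \textbf{192} (2001), 1165--1179.

\bibitem{ISW} S. Iyengar and S. Sather-Wagstaff, \emph{G-dimension over
    local homomorphisms. Applications to the Frobenius endomorphism},
  Illinois J. Math. \textbf{48} (2004), 241--272.

\bibitem{Kunz} E. Kunz, \emph{Characterizations of regular local rings
    of characteristic $p$}, Amer. J. Math. \textbf{91} (1969),
  772--784.

\bibitem{Ma} L. Ma, \emph{Counterexamples to Peskine--Szpiro's
    conjectures on modules of finite projective dimension},
  arXiv:2608.24018.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge
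  Stud. Adv. Math., vol.~8, Cambridge University Press, 1986.

\bibitem{NSW} S. Nasseh and S. Sather-Wagstaff, \emph{Contracting
    endomorphisms and dualizing complexes}, Czechoslovak Math. J.
  \textbf{65} (2015), 837--865.

\bibitem{Nee} A. Neeman, \emph{The chromatic tower for $D(R)$},
  Topology \textbf{31} (1992), 519--532.

\bibitem{RS} P.~C. Roberts and V. Srinivas, \emph{Modules of finite
    length and finite projective dimension}, Invent. Math.
  \textbf{151} (2003), 1--27.

\bibitem{Smoke} W. Smoke, \emph{Perfect modules over Cohen--Macaulay
    local rings}, J. Algebra \textbf{106} (1987), 367--375.

\bibitem{TY} R. Takahashi and Y. Yoshino, \emph{Characterizing
    Cohen--Macaulay local rings by Frobenius maps}, Proc. Amer. Math.
  Soc. \textbf{132} (2004), 3177--3187.

\bibitem{TT} R.~W. Thomason and T. Trobaugh, \emph{Higher algebraic
    $K$-theory of schemes and of derived categories}, The Grothendieck
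  Festschrift, Vol.~III, Progr. Math., vol.~88, Birkh\"auser, 1990,
  pp.~247--435.

\end{thebibliography}

\end{document}
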